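\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage[noadjust]{cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\allowdisplaybreaks

\title{A Square-Root Law for Feedback\\ in the Multiple-Access Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The value of a small amount of feedback in the two-user multiple-access channel (MAC) is determined up to a logarithmic factor. A feedback link of rate $\delta$ raises the sum-capacity by at least a constant times $\sqrt{\delta}/\ln^{3/2}(1/\delta)$ and by at most a constant times $\sqrt\delta$. This holds for the Gaussian MAC at all powers, for the binary additive MAC, and for almost every finite MAC whose sum-capacity is attained with both transmitters active. On these channels the first bits of feedback are worth unboundedly many forward bits, and a half-duplex receiver always gains by giving up some of its listening time.
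\end{abstract}

\section{Introduction}

A receiver that sends feedback pays for it in power, in bandwidth, or in time during which it cannot listen. Whether the payment is worthwhile depends on an exchange rate: how many forward bits does one bit of feedback buy? In the multiple-access channel (MAC), feedback can increase capacity \cite{GW,CL,Ozarow}. Kosut, Langberg and Effros \cite{KLE} introduced switched feedback in order to weigh this increase against its cost, with half-duplex receivers as one motivation. In their model the feedback is a raw channel output, and the exchange rate is bounded (Proposition~\ref{prop:raw} below). We show that when the receiver may choose what to send, the exchange rate is unbounded: feedback of rate $\delta$ buys a sum-rate of about $\sqrt\delta$.

Consider two transmitters that are each about to send $\ell$ random signs over an additive channel. The inner product of the two sequences is of order $\sqrt\ell$. One bit, telling the second transmitter whether to negate its sequence, makes the inner product positive. The signals then add slightly coherently, and the block carries on the order of $\sqrt\ell$ extra bits. The receiver, however, seems to be the wrong party to supply this bit. It does not know the sequences, and if it were told them, the block would have nothing left to communicate.

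We resolve this with two observations. First, the receiver can be made to learn the inner product \emph{and essentially nothing else}. Any MAC whose inputs are dependent given its output supports such a secure computation, with no feedback and no secret shared by the transmitters. Second, although the computation is much longer than the block it serves, it costs no rate. It runs at the sum-capacity of the channel, and its random coins are message symbols.

The paper is organized as follows. Section~\ref{sec:problem} gives the model, and Section~\ref{sec:simple} gives two elementary bounds. Section~\ref{sec:main} proves the main result, a square-root law for the Gaussian MAC and for every finite MAC that satisfies two single-letter conditions. Section~\ref{sec:generic} shows that, for almost every finite MAC, the law holds exactly when the sum-capacity is attained with both transmitters active; otherwise the gain is $O(\delta\ln(1/\delta))$. Section~\ref{sec:half} returns to the half-duplex receiver.

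The MAC with rate-limited feedback was studied by Shaviv and Steinberg \cite{SS}, and Lapidoth and Wigger \cite{LW} showed that arbitrarily noisy feedback helps the Gaussian MAC. We know of no earlier scheme whose gain is superlinear in the feedback rate. In related models a bit is worth at most a bit, for instance with conferencing encoders \cite{Willems} and with feedback in the linear deterministic interference channel \cite{VSA}. The closest work is that of Noorzad, Effros and Langberg \cite{NEL}. They obtained a gain of infinite slope, and of order at least $\sqrt\delta$ in the Gaussian case, from a \emph{cooperation facilitator}. This is an extra node with its own links from both transmitters. The use of one facilitator bit to gain order $\sqrt\ell$ bits is from \cite{KEL}. Our result says that the extra node and its links are unnecessary.

The secure computation borrows from cryptography. Its real-or-random AND gate is a channel analogue of a gate for additive randomized encodings \cite{HIKR}, which were shown in \cite{BEGI} to exist for all functions. Random dual codes are used against leakage in \cite{GIMS}, and masking the terms of a sum is standard \cite{FKN}. Our converse is a causal form of the wringing method \cite{Ahlswede,Kosut}, with bookkeeping as in dependence balance \cite{HW}. We prove all that we need from these sources.

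\section{Problem Description}\label{sec:problem}

\emph{Notation:} Information is measured in nats. We write $x^n=(x_1,\dots,x_n)$, $X=(X_1,X_2)$ and $M=(M_1,M_2)$. The marginals of a joint law $P$ are $P_1,P_2$. Distances between laws are in total variation. Implied constants depend only on the channel.

A \emph{finite MAC} is a transition law $W(y|x_1,x_2)$ on finite alphabets $\calX_1,\calX_2,\calY$. The \emph{Gaussian MAC} adds standard normal noise to $X_1+X_2$, and limits the expected average power of encoder $j$ to $\Gamma_j>0$.

In a code of length $n$ with \emph{feedback rate} $\delta$, the messages $M_1,M_2$ are independent and uniform, with rates $R_1,R_2$. After time step $i$ the receiver sends both encoders a symbol $F_i\in\calF_i$ that is a function of $Y^i$. The sets $\calF_i$ may be singletons, and
\begin{equation}
\sum_{i=1}^n\ln|\calF_i|\le n\delta .
\end{equation}
The input $X_{j,i}$ is a function of $(M_j,F^{i-1})$, and the receiver decodes from $Y^n$. Let $C(\delta)$ be the supremum of the sum-rates achievable with vanishing average error probability.

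Without feedback, the sum-capacity is $C_0=\max I(X_1,X_2;Y)$, where the maximum is over independent inputs that meet any power limits. The \emph{feedback gain} is
\begin{equation}
G(\delta)=C(\delta)-C_0 .
\end{equation}
A product law attaining $C_0$ is an \emph{optimal input}. With an input whose output law is $q$ we associate the function
\begin{equation}
d(x_1,x_2)=D\big(W(\cdot|x_1,x_2)\,\|\,q\big).
\end{equation}

In the switched feedback model of \cite{KLE} with constant feedforward probability $p$, each step is independently a forward step with probability $p$, and otherwise a feedback step. The output is seen only by the receiver in a forward step, and only by the encoders in a feedback step.

\section{Simple Bounds}\label{sec:simple}

A \emph{protocol} is a code with no decoder, in which the messages are replaced by independent random seeds $\Omega_1,\Omega_2$ of any law. In the Gaussian case we require the energy spent by encoder $j$ to be a function of $\Omega_j$, with mean at most $n\Gamma_j$. The following inner bound is standard; compare \cite{Kramer}.

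\begin{proposition}\label{prop:protocol}
A protocol of length $n$ and feedback rate $\delta$ satisfies $C(\delta)\ge\frac1n I(\Omega_1,\Omega_2;Y^n)$.
\end{proposition}

\begin{IEEEproof}
Repeated runs of the protocol form a memoryless MAC without feedback, with inputs $\Omega_1,\Omega_2$ and output $Y^n$. Apply the MAC coding theorem to it \cite{EK,Han}.
\end{IEEEproof}

The next bound shows that raw feedback has a bounded exchange rate.

\begin{proposition}\label{prop:raw}
The sum-capacity of a finite MAC with switched feedback is at most $pC_0+(1-p)\ln(|\calX_1||\calX_2|)$.
\end{proposition}

\begin{IEEEproof}
Let $S_i$ consist of the switching pattern, together with both inputs and the output at all feedback steps up to $i$. The probability of a value of $S_i$ given $(m_1,m_2)$ is a function of $m_1$ times a function of $m_2$. Hence $X_{1,i}$ and $X_{2,i}$ are independent given $S_{i-1}$. Expand $I(M;Y^n,S_n)$ by the chain rule. A feedback step contributes at most $\ln(|\calX_1||\calX_2|)$, and a forward step at most $C_0$. Fano's inequality completes the proof.
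\end{IEEEproof}

\section{The Feedback Gain of a Class of Channels}\label{sec:main}

We consider finite MACs with the following two properties, which may hold for different optimal inputs.
\begin{itemize}
\item[(A)] For some optimal input, $I(X_1;X_2|Y)>0$.
\item[(B)] For some optimal input, $d$ is not constant on the support of that input.
\end{itemize}
Condition (A) says that the channel creates dependence. Condition (B) says that a small correlation between the inputs helps to first order; it is the condition of \cite{NEL}.

\begin{theorem}\label{thm:main}
Consider the Gaussian MAC, or a finite MAC satisfying (A) and (B). There are constants $c,c'>0$ such that, for all sufficiently small $\delta>0$,
\begin{equation}\label{eq:main}
\frac{c\,\sqrt\delta}{\ln^{3/2}(1/\delta)}\ \le\ G(\delta)\ \le\ c'\sqrt\delta .
\end{equation}
The lower bound holds even if only encoder 2 receives the feedback. The upper bound holds for every finite MAC.
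\end{theorem}

The proof rests on one lemma for achievability and one for the converse. They are proved in Appendices~\ref{app:compute} and~\ref{app:converse}.

To state the first, suppose that encoder $j$ holds private data $w_j$. In an \emph{experiment}, the channel is used $N$ times without feedback. The inputs are i.i.d.\ from the optimal input in (A), or from the optimal Gaussian input, and do not depend on the data. Encoder $j$ then forms a \emph{report} $T_j$, in a finite set $\calT_j$, from $w_j$, its own inputs, and private randomness. The \emph{view} is $V=(Y^N,T_1,T_2)$, and the \emph{size} of the experiment is $N+\ln|\calT_1|+\ln|\calT_2|$.

The experiment \emph{computes $h$ with error $\eps$} if there are mutually singular laws $Q_s$, one for each value $s$ of $h$, such that for all $(w_1,w_2)$ the law of $V$ is within $\eps$ of $Q_{h(w_1,w_2)}$. Up to error $\eps$, the view then determines $h(w_1,w_2)$ and reveals nothing more about the data.

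\begin{lemma}\label{lem:compute}
Consider the Gaussian MAC, or a finite MAC satisfying (A). For every $\ell\ge2$, some experiment of size $O(\ell\ln^3\ell)$ computes the real inner product $\ip{w_1}{w_2}$ of $w_1,w_2\in\{\pm1\}^\ell$ with error $1/\ell$.
\end{lemma}

For $\eta>0$, let $\calP_\eta$ be the set of finitely supported joint laws $P$ such that
\begin{equation}\label{eq:ribbon}
D(Q_1\|P_1)+D(Q_2\|P_2)\le(1+\eta)D(Q\|P)\quad\text{for all joint laws }Q .
\end{equation}
This is the divergence form of hypercontractivity \cite{Nair}.

\begin{lemma}\label{lem:converse}
For any $\eta>0$ and any code with feedback rate $\delta$, there are finite-valued variables $S_0,\dots,S_{n-1}$ such that
\begin{equation}\label{eq:conv}
I(M;Y^n)\le\sum_{i=1}^n I(X_{1,i},X_{2,i};Y_i|S_{i-1})+\frac{n\delta}{\eta}.
\end{equation}
Here $S_{i-1}\to(X_{1,i},X_{2,i})\to Y_i$ is a Markov chain, and the law of $(X_{1,i},X_{2,i})$ given any value of $S_{i-1}$ lies in $\calP_\eta$. Moreover, under any law in $\calP_\eta$, a function of $X_1$ and a function of $X_2$ have correlation coefficient at most $\eta$ in absolute value.
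\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
We first describe one block that uses one feedback bit, and then assemble such blocks into a protocol.

\emph{Input signs:} We claim that for some optimal input $P_1P_2$ there are functions $f_j:\calX_j\to[-1,1]$ with
\begin{equation}\label{eq:f}
\bbE f_j(X_j)=0,\qquad \bbE[f_j(X_j)d(X)]=0,\qquad \gamma:=\bbE[f_1(X_1)f_2(X_2)d(X)]>0 .
\end{equation}
For a finite MAC take the input in (B). Stationarity of the mutual information in $P_1$ and in $P_2$ gives $\bbE[d(X)|X_1]=\bbE[d(X)|X_2]=C_0$. Choose $(x_1^*,x_2^*)$ in the support with $d(x_1^*,x_2^*)>C_0$, and let $f_j(x)=1\{x=x_j^*\}-P_j(x_j^*)$. Then \eqref{eq:f} holds, with $\gamma=P_1(x_1^*)P_2(x_2^*)(d(x_1^*,x_2^*)-C_0)$. For the Gaussian MAC,
\begin{equation}
d(x_1,x_2)=C_0+\frac{(x_1+x_2)^2-\Gamma_1-\Gamma_2}{2(1+\Gamma_1+\Gamma_2)},
\end{equation}
and $f_j=\sgn$ satisfies \eqref{eq:f}.

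For $a\in\{\pm1\}$, let $P_j^a$ be the law with density $1+af_j$ with respect to $P_j$. The average of $P_j^{+1}$ and $P_j^{-1}$ is $P_j$, and by \eqref{eq:f},
\begin{equation}\label{eq:signs}
\bbE_{P_1^a\times P_2^b}\,d(X)=C_0+\gamma ab .
\end{equation}
In the Gaussian case we sample $P_j^a$ as $a$ times the absolute value of a sample of $P_j$, so the energy does not depend on $a$.

\emph{One block:} Encoders 1 and 2 draw independent uniform vectors $A,B\in\{\pm1\}^\ell$ and run the experiment of Lemma~\ref{lem:compute} on them. Suppose for now that the receiver is given the view $V$. It estimates $\ip AB$ and feeds back the sign $F\in\{\pm1\}$ of the estimate. For $i=1,\dots,\ell$, the encoders use fresh randomness to send
\begin{equation}
\tilde X_{1,i}\sim P_1^{A_i},\qquad \tilde X_{2,i}\sim P_2^{FB_i}.
\end{equation}
Write $\tilde X$ and $\tilde Y$ for the inputs and outputs of these $\ell$ steps. By \eqref{eq:signs},
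\begin{equation}\label{eq:block}
I(\tilde X;\tilde Y|V)=\ell C_0+\gamma\,\bbE[F\ip AB]-\bbE\, D(P_{\tilde Y|V}\|q^{\ell}).
\end{equation}
We bound the last two terms.

For every value of $(A,B)$ the estimate is correct with probability at least $1-1/\ell$. Also $\bbE\ip AB^2=\ell$ and $\bbE\ip AB^4\le3\ell^2$, so H\"older's inequality gives $\bbE|\ip AB|\ge\sqrt{\ell/3}$. Thus
\begin{equation}
\bbE[F\ip AB]\ge(1-2/\ell)\sqrt{\ell/3}.
\end{equation}

The output $\tilde Y$ is obtained from $(A,FB)$ through a fixed channel, which maps the uniform law to $q^\ell$. Given $V$, the map $(A,B)\mapsto(A,FB)$ is a bijection. By data processing,
\begin{equation}
\bbE\, D(P_{\tilde Y|V}\|q^{\ell})\le 2\ell\ln2-H(A,FB|V)=I(A,B;V).
\end{equation}
Let $\Sigma=\ip AB$. Couple $V$ with a variable $V'$ whose law given $(A,B)$ is $Q_\Sigma$, so that $V\ne V'$ with probability at most $1/\ell$. Conditioning on the indicator of this event gives
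\begin{equation}
H(A,B|\Sigma)=H(A,B|\Sigma,V')\le\ln2+\tfrac1\ell\cdot2\ell\ln2+H(A,B|\Sigma,V).
\end{equation}
Since $\Sigma$ takes $\ell+1$ values, $I(A,B;V)\le\ln(8(\ell+1))$. Substituting in \eqref{eq:block},
\begin{equation}\label{eq:gain}
I(\tilde X;\tilde Y|V)\ge\ell C_0+g_\ell,\qquad g_\ell:=\gamma(1-2/\ell)\sqrt{\ell/3}-\ln(8(\ell+1)).
\end{equation}

\emph{The protocol:} It remains to deliver the reports at no loss of rate. Under the input used in the experiment, let
\begin{equation}
\rho_1=\tfrac12\big(I(X_1;Y)+I(X_1;Y|X_2)\big),\qquad \rho_2=C_0-\rho_1 .
\end{equation}
This pair lies in the capacity region without feedback, and $\rho_j\ge\frac12I(X_1;X_2|Y)>0$. Let $\sigma_1=H(T_1|Y^N)$ and $\sigma_2=H(T_2|T_1,Y^N)$. Let $\nu$ be any integer with $\nu\rho_j>\ln|\calT_j|$ for both $j$, and let $\theta>0$ be small. We run $L$ independent copies of the block, in three phases.
\begin{enumerate}
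\item The encoders make the $LN$ channel uses of the $L$ experiments.
\item Encoder $j$ forms a bin index of $L(\sigma_j+\theta)$ nats for its $L$ reports. It appends $L(\nu\rho_j-\sigma_j-2\theta)$ nats of fresh uniform padding. It sends the result in $L\nu$ channel uses, with a code that uses no feedback. The receiver decodes the reports and the padding, using the outputs of Phase 1 as side information.
\item The receiver feeds back the $L$ signs computed from the decoded views. The encoders then send the $L$ blocks $\tilde X$.
\end{enumerate}
By the Slepian--Wolf and MAC coding theorems \cite{EK}, Phase 2 can be made to succeed with probability tending to 1 as $L\to\infty$. The bin indices need not be uniform or independent, because a random codebook has the same expected error probability for every pair of indices.

\emph{Information count:} Let $\Omega=(\Omega_1,\Omega_2)$ comprise all the randomness of the encoders. Let $Y_{(k)}$ be the outputs of Phase $k$. Let $K$ consist of all reports and padding, so that $K$ is a function of $\Omega$. For Phase 1,
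\begin{equation}\label{eq:ph1}
I(\Omega;Y_{(1)})=LNC_0 .
\end{equation}
For Phase 2, Fano's inequality gives
\begin{equation}
I(\Omega;Y_{(2)}|Y_{(1)})\ge H(K|Y_{(1)})-o(L)=L(\nu C_0-4\theta)-o(L).
\end{equation}

For Phase 3, condition on $(Y_{(1)},Y_{(2)},K)$. This determines the true views $V_1,\dots,V_L$, and also whether Phase 2 succeeded. The inputs of Phase 2 depend only on $K$. Hence the copies remain independent under this conditioning, and each has its conditional law given its own view. If Phase 2 succeeded, the conditional information between $\Omega$ and $Y_{(3)}$ is therefore $\sum_k\iota(V_k)$, where $\iota(v)=I(\tilde X;\tilde Y|V=v)$. Otherwise it is nonnegative. Since $\frac1L\sum_k\iota(V_k)$ converges in mean to $I(\tilde X;\tilde Y|V)$, \eqref{eq:gain} gives
\begin{equation}\label{eq:ph3}
I(\Omega;Y_{(3)}|Y_{(1)},Y_{(2)})\ge I(\Omega;Y_{(3)}|Y_{(1)},Y_{(2)},K)\ge L(\ell C_0+g_\ell)-o(L).
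\end{equation}

The protocol has length $L\tau$, where $\tau=N+\nu+\ell$, and it uses $L$ feedback bits. Add \eqref{eq:ph1}--\eqref{eq:ph3}, apply Proposition~\ref{prop:protocol}, and let $L\to\infty$ and then $\theta\to0$. We obtain
\begin{equation}\label{eq:rate}
G(\delta)\ge g_\ell/\tau\qquad\text{whenever }\delta\ge(\ln2)/\tau .
\end{equation}

\emph{Choice of parameters:} Let $\tau=\lceil(\ln2)/\delta\rceil$ and $\ell=\lfloor c_1\tau/\ln^3\tau\rfloor$. If $c_1>0$ is small enough, the size bound in Lemma~\ref{lem:compute} shows that $\nu=\tau-N-\ell$ is admissible. For small $\delta$ we have $g_\ell\ge\gamma\sqrt\ell/2$, so \eqref{eq:rate} gives the lower bound in \eqref{eq:main}. Only encoder 2 has used the feedback.

\emph{Converse:} For a finite MAC, Lemma~\ref{lem:converse} and Fano's inequality give
\begin{equation}\label{eq:outer}
C(\delta)\le\sup_{P\in\calP_\eta}I_P(X;Y)+\delta/\eta .
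\end{equation}
Let $P\in\calP_\eta$. The correlation bound, applied to indicator functions, gives
\begin{equation}\label{eq:near}
|P(x_1,x_2)-P_1(x_1)P_2(x_2)|\le\eta\sqrt{P_1(x_1)P_2(x_2)} .
\end{equation}
So the Hellinger distance between $P$ and $P_1P_2$ is $O(\eta)$, and by data processing the same holds for their output laws. The function $t\mapsto t^2\ln t^2$ is Lipschitz on $[0,1]$, so the two values of $H(Y)$ differ by $O(\eta)$. The same is true of $H(Y|X)$, which is linear in $P$. Hence $G(\delta)\le O(\eta)+\delta/\eta$, and we take $\eta=\sqrt\delta$.

For the Gaussian MAC, every law in $\calP_\eta$ has $\var(X_1+X_2)\le(1+\eta)(\var X_1+\var X_2)$. By \eqref{eq:conv} and Jensen's inequality,
\begin{equation}\label{eq:gauss}
C(\delta)\le\tfrac12\ln\big(1+(1+\eta)(\Gamma_1+\Gamma_2)\big)+\frac\delta\eta\le C_0+\frac\eta2+\frac\delta\eta .
\end{equation}
Taking $\eta=\sqrt{2\delta}$ gives $G(\delta)\le\sqrt{2\delta}$.
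\end{IEEEproof}

We give one example where both conditions hold, and one showing that they are not automatic.

\begin{example}
The binary additive MAC has $Y=X_1+X_2$ with inputs in $\{0,1\}$, and the uniform input is optimal. Here $I(X_1;X_2|Y)=\frac12\ln2$. The function $d$ equals $2\ln2$ when $x_1=x_2$, and $\ln2$ otherwise. So \eqref{eq:main} holds.
\end{example}

\begin{example}
If $Y=X_1\oplus X_2$, then (A) holds and (B) fails. If $Y=(X_1,X_2)$, both fail. In either case $C_0=\ln|\calY|$, and feedback gives no gain.
\end{example}

\section{Almost Every Channel}\label{sec:generic}

Call a transmitter \emph{active} under an input law if its input is not constant. Outside a null set of channels, activity alone decides whether the square-root law holds.

\begin{theorem}\label{thm:generic}
Fix finite alphabets of size at least two. For Lebesgue-almost every $W$ the following holds.
\begin{enumerate}
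\item If some optimal input has both transmitters active, then \eqref{eq:main} holds.
\item Otherwise, $G(\delta)=O(\delta\ln(1/\delta))$ as $\delta\to0$.
\end{enumerate}
\end{theorem}

The first case applies whenever $C_0$ exceeds the largest rate that either transmitter can achieve alone. The null set is specified by the next lemma, proved in Appendix~\ref{app:generic}.

\begin{lemma}\label{lem:generic}
Almost every $W$ has positive entries and the following properties.
\begin{enumerate}
\item[(a)] Under every product input with both transmitters active, $I(X_1;X_2|Y)>0$ and $d$ is not constant on the support.
\item[(b)] For each $b\in\calX_2$, the point-to-point channel $W(\cdot|\cdot,b)$ has a unique capacity-achieving input $P_1^*$. If $q$ is its output law, then for each $b'\ne b$, the quantity $\bbE_{P_1^*}D(W(\cdot|X_1,b')\|q)$ differs from the capacity of that channel. The same holds with the transmitters exchanged.
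\end{enumerate}
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:generic}]
The first case follows from Lemma~\ref{lem:generic}(a) and Theorem~\ref{thm:main}.

In the second case, Lemma~\ref{lem:generic}(b) shows that there are finitely many optimal inputs. Let $P\in\calP_\eta$ have $I_P(X;Y)\ge C_0$. By \eqref{eq:near} and compactness, $P$ is as close as we like to an optimal input once $\eta$ is small. By symmetry, assume that this input has $X_1\sim P_1^*$ and $X_2=b$, and let $d$ be its function. The first-order conditions for optimality and Lemma~\ref{lem:generic}(b) give
\begin{equation}\label{eq:kkt}
d(x_1,b)\le C_0\ \text{ for all }x_1,\qquad \bbE_{P_1^*}\,d(X_1,b')<C_0\ \text{ for all }b'\ne b .
\end{equation}
We also have
\begin{equation}
I_P(X;Y)\le\bbE_P\,d(X)=\sum_{b'}P_2(b')\,\bbE_P[d(X_1,b')\,|\,X_2=b'] .
\end{equation}

Suppose that the conditional expectation at $b'$ exceeds $C_0$, and let $Q=P(\cdot\,|X_2=b')$. By \eqref{eq:kkt}, $b'\neq b$ and $Q_1$ is at least a fixed distance from $P_1^*$. As $P_1$ is close to $P_1^*$, Pinsker's inequality gives $D(Q_1\|P_1)\ge\kappa$ for a constant $\kappa>0$. For this $Q$, \eqref{eq:ribbon} reads $D(Q_1\|P_1)\le\eta\ln(1/P_2(b'))$. Hence $P_2(b')\le e^{-\kappa/\eta}$.

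Since $d$ is bounded, $I_P(X;Y)\le C_0+O(e^{-\kappa/\eta})$. Take $\eta=\kappa/\ln(1/\delta)$ in \eqref{eq:outer}.
\end{IEEEproof}

\section{Half-Duplex Receiver}\label{sec:half}

We now change the switched model in one respect. In a feedback step the receiver still hears nothing, but the encoders get one bit chosen by the receiver in place of the raw output. Let $C_{\rm HD}(p)$ be the resulting sum-capacity. In contrast to Proposition~\ref{prop:raw}, it has infinite slope at $p=1$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:main}, there is $c''>0$ such that, for all $p<1$ sufficiently close to 1,
\begin{equation}
C_{\rm HD}(p)\ge C_0+\frac{c''\sqrt{1-p}}{\ln^{3/2}(1/(1-p))} .
\end{equation}
\end{corollary}

\begin{IEEEproof}
Let $\delta=(1-p)\ln2$, and take a long code, of length $n$, from the proof of Theorem~\ref{thm:main}. It consists of runs of a protocol, and no run uses the feedback of another. So we may perform Phases 1 and 2 of all its runs first, and Phase 3 at any later time.

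We use this code $J$ times, over $J+2$ periods of $n$ forward steps each. Period $k$ carries Phases 1 and 2 of use $k$, the feedback for use $k-1$, and Phase 3 of use $k-2$. The encoders recognize each feedback step when it occurs, and repeat the symbol that was lost. With high probability a period contains $n(1-p)/p+o(n)$ feedback steps, which exceeds the $n(1-p)$ that are needed. The duration and the expected energy both grow by the factor $1/p$.

Letting $n\to\infty$ and then $J\to\infty$ gives $C_{\rm HD}(p)\ge p\big(C_0+c\sqrt\delta/\ln^{3/2}(1/\delta)\big)$. The loss $(1-p)C_0$ is of smaller order than the gain.
\end{IEEEproof}

\section{Conclusions}

Theorems~\ref{thm:main} and~\ref{thm:generic} identify $1/2$ as the exponent of the feedback gain, for the Gaussian MAC and for almost every finite MAC on which both transmitters are active. Deleting a link of capacity $\delta$ can thus cost far more than $\delta$, even in a network that consists only of a MAC and its feedback. The results are asymptotic, and the constants in our construction are poor. We have not determined whether the logarithmic factor in \eqref{eq:main} is necessary, nor the order of the gain on the exceptional null set of channels.

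\begin{thebibliography}{99}

\bibitem{GW} N.~T. Gaarder and J.~K. Wolf, ``The capacity region of a multiple-access discrete memoryless channel can increase with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~21, 1975.

\bibitem{CL} T.~M. Cover and C.~S.~K. Leung, ``An achievable rate region for the multiple-access channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, 1981.

\bibitem{Ozarow} L.~H. Ozarow, ``The capacity of the white Gaussian multiple access channel with feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~30, 1984.

\bibitem{KLE} O.~Kosut, M.~Langberg, and M.~Effros, ``Switched feedback for the multiple-access channel,'' arXiv:2501.14064, 2025.

\bibitem{SS} D.~Shaviv and Y.~Steinberg, ``On the multiple-access channel with common rate-limited feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.

\bibitem{LW} A.~Lapidoth and M.~Wigger, ``On the AWGN MAC with imperfect feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.

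\bibitem{Willems} F.~M.~J. Willems, ``The discrete memoryless multiple access channel with partially cooperating encoders,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, 1983.

\bibitem{VSA} A.~Vahid, C.~Suh, and A.~S. Avestimehr, ``Interference channels with rate-limited feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, 2012.

\bibitem{NEL} P.~Noorzad, M.~Effros, and M.~Langberg, ``The unbounded benefit of encoder cooperation for the $k$-user MAC,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.

\bibitem{KEL} O.~Kosut, M.~Effros, and M.~Langberg, ``Every bit counts: Second-order analysis of cooperation in the multiple-access channel,'' in \emph{Proc. IEEE ISIT}, 2021.

\bibitem{HIKR} S.~Halevi, Y.~Ishai, E.~Kushilevitz, and T.~Rabin, ``Additive randomized encodings and their applications,'' in \emph{Proc. CRYPTO}, 2023.

\bibitem{BEGI} N.~Bitansky, S.~Erabelli, R.~Garg, and Y.~Ishai, ``Shuffling is universal: Statistical additive randomized encodings for all functions,'' Cryptology ePrint Archive, 2025.

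\bibitem{GIMS} D.~Gupta, Y.~Ishai, H.~K. Maji, and A.~Sahai, ``Secure computation from leaky correlated randomness,'' in \emph{Proc. CRYPTO}, 2015.

\bibitem{FKN} U.~Feige, J.~Kilian, and M.~Naor, ``A minimal model for secure computation,'' in \emph{Proc. ACM STOC}, 1994.

\bibitem{Ahlswede} R.~Ahlswede, ``An elementary proof of the strong converse theorem for the multiple-access channel,'' \emph{J. Combin. Inform. System Sci.}, vol.~7, 1982.

\bibitem{Kosut} O.~Kosut, ``A second-order converse bound for the multiple-access channel via wringing dependence,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, 2022.

\bibitem{HW} A.~P. Hekstra and F.~M.~J. Willems, ``Dependence balance bounds for single-output two-way channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, 1989.

\bibitem{Kramer} G.~Kramer, ``Capacity results for the discrete memoryless network,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.

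\bibitem{EK} A.~El~Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge Univ. Press, 2011.

\bibitem{Han} T.~S. Han, \emph{Information-Spectrum Methods in Information Theory}. Springer, 2003.

\bibitem{Nair} C.~Nair, ``Equivalent formulations of hypercontractivity using information measures,'' in \emph{Proc. Int. Zurich Seminar Commun.}, 2014.

\end{thebibliography}

\appendices

\section{Proof of Lemma~\ref{lem:compute}}\label{app:compute}

We compute in turn the AND of two bits, the selection of one bit out of two, and the inner product. The steps are linked by the following rule.

\emph{Composition:} Suppose that the encoders, using private randomness, turn their data into lists $(\alpha_1,\dots,\alpha_m)$ and $(\beta_1,\dots,\beta_m)$. Suppose that the vector $Z=(h_0(\alpha_i,\beta_i))_{i\le m}$ is within $\eps'$ of a law $\pi_{h(w_1,w_2)}$, where the laws $\pi_s$ have disjoint supports. On each pair $(\alpha_i,\beta_i)$, run an independent experiment that computes $h_0$ with error $\eps$. The combined view is within $\eps'+m\eps$ of
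\begin{equation}
\sum_z\pi_{s}(z)\,Q_{z_1}\times\dots\times Q_{z_m},\qquad s=h(w_1,w_2).
\end{equation}
These mixtures are mutually singular. So the combined experiment computes $h$ with error $\eps'+m\eps$, and its size is the sum of the sizes.

\subsection{AND with error $\eps$ and size $O(\ln(1/\eps))$}

Let $U_j=X_j$ for a finite MAC, and $U_j=\sgn X_j$ for the Gaussian MAC. In both cases $U_j$ is finite-valued and
\begin{equation}
\Delta:=I(U_1;U_2|Y)>0 .
\end{equation}
In the Gaussian case this holds because $(X_1,X_2)$ given $Y$ is bivariate normal with negative correlation, and quadrant probabilities are strictly increasing in the correlation.

Put $r_j=H(U_j|Y)-\Delta/3>0$, so that
\begin{equation}\label{eq:hashrates}
r_1+r_2=H(U_1,U_2|Y)+\Delta/3 .
\end{equation}
Let $|\calT_j|=\lceil e^{Nr_j}\rceil$, and let $\phi_j$ be a map from sequences $u_j^N$ to $\calT_j$, chosen below. If its bit $w_j$ is 1, encoder $j$ reports $\phi_j(U_j^N)$. If $w_j=0$, it reports an independent uniform element of $\calT_j$. Let $\bar Q$ be the law of the view when both bits are 0.

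The variables $-\ln P(U_j|Y)$ and $-\ln P(U_1,U_2|Y)$ are nonnegative. They have finite exponential moments of order $1/2$, because $U_1,U_2$ are finite-valued. So Chernoff's bound applies to their i.i.d.\ sums.

\emph{One true report looks random.} Choose $\phi_j$ uniformly at random, and let $\lambda=e^{-N(r_j+\Delta/6)}$. For each $y^N$, let $\mu$ be the restriction of $P(u_j^N|y^N)$ to the sequences of conditional probability at most $\lambda$. By Chernoff's bound, the discarded mass is $e^{-\Omega(N)}$ on average over $y^N$. For each $t\in\calT_j$, the variable $\mu(\phi_j^{-1}(t))$ has a mean that does not depend on $t$, and variance at most $\lambda/|\calT_j|$. The sum over $t$ of its expected absolute deviations is therefore at most
\begin{equation}
\sqrt{\lambda|\calT_j|}=O(e^{-N\Delta/12}).
\end{equation}
Hence we can fix $\phi_1,\phi_2$ so that the view is within $e^{-\Omega(N)}$ of $\bar Q$ whenever $w_1w_2=0$.

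\emph{Two true reports are recognized.} Let $\calE$ be the set of views $(y^N,\phi_1(u_1^N),\phi_2(u_2^N))$ for which
\begin{equation}
P(u_1^N,u_2^N|y^N)\ge e^{-N(H(U_1,U_2|Y)+\Delta/6)} .
\end{equation}
If both bits are 1, the view lies in $\calE$ with probability $1-e^{-\Omega(N)}$. For each $y^N$, at most $e^{N(H(U_1,U_2|Y)+\Delta/6)}$ pairs of sequences qualify, so \eqref{eq:hashrates} gives $\bar Q(\calE)\le e^{-N\Delta/6}$.

Let $Q_0$ be $\bar Q$ conditioned on $\calE^c$. Let $Q_1$ be the law of the view for $w_1=w_2=1$, conditioned on $\calE$. These laws show that the experiment computes $w_1w_2$ with error $e^{-\Omega(N)}$. Its size is $O(N)$.

\subsection{Selection with error $\eps$ and size $O(\ln^2(1/\eps))$}

Encoder 1 holds two bits $t_1,t_2$, encoder 2 holds an index $k\in\{1,2\}$, and the function is $s=t_k$. In this subsection, inner products are over $\bbF_2$. Put $a=(t_1,t_2,1)$, and let $b$ be the $k$th unit vector of $\bbF_2^3$. Then $a$ and $b$ are nonzero, and $s=\ip ab$.

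Let $m=3+2r$, and let $\Lambda$ be an invertible $m\times m$ matrix over $\bbF_2$. Encoders 1 and 2 draw $u$ and $v$ uniformly from $\bbF_2^r$, and form
\begin{equation}
\alpha_u=\Lambda\,(a,u,0),\qquad \beta_v=(\Lambda^{-1})^{\sf T}(b,0,v).
\end{equation}
For all $u,v$ we have $\ip{\alpha_u}{\beta_v}=s$. So the coordinatewise AND $Z=\alpha_u\wedge\beta_v$ has parity $s$. Let $P_\Lambda$ be its law.

Let $\pi$ be the law of $m$ i.i.d.\ $\mathrm{Ber}(1/4)$ bits, and let $\pi_s$ be $\pi$ conditioned on parity $s$. We claim that, for some $\Lambda$, the law $P_\Lambda$ is within $e^{-\Omega(m)}$ of $\pi_s$ for all eight values of the data. Given the claim, take $m=O(\ln(1/\eps))$ and compute each coordinate of $Z$ with error $\eps/(2m)$. Composition then gives the stated error and size.

To prove the claim, fix the data and choose $\Lambda$ uniformly.

\emph{Joint laws.} Take $i$ distinct values of $u$ and $j$ distinct values of $v$, where $i,j\in\{1,2\}$. The resulting $\alpha$'s are distinct and nonzero, hence linearly independent, and so are the $\beta$'s. All $ij$ inner products between them equal $s$.

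The invertible matrices act transitively on the tuples with these properties. Indeed, regard the $\beta$'s of a tuple as a surjection $\bbF_2^m\to\bbF_2^j$. Given two tuples, the linear map that matches their $\alpha$'s commutes with the two surjections. Extend it first to an isomorphism between the kernels, and then to the whole space by matching lifts of the same vectors of $\bbF_2^j$.

The random tuple is therefore distributed as $i+j$ independent uniform vectors, conditioned on having these properties. The conditioning event has probability $2^{-ij}(1+O(2^{-m}))$.

\emph{First moment.} Let $z$ have parity $s$ and weight $\omega$, where $0<\omega\le m/3$. Then $\pi(z)=3^{m-\omega}/4^m$. Both $\bbE P_\Lambda(z)$ and $\pi_s(z)$ equal $2\pi(z)(1+O(2^{-m}))$.

\emph{Second moment.} The quantity $\bbE P_\Lambda(z)^2$ is the probability that $\alpha_u\wedge\beta_v=\alpha_{u'}\wedge\beta_{v'}=z$, for independent uniform $u,u',v,v'$. We bound three contributions to the ratio $\bbE P_\Lambda(z)^2/\pi_s(z)^2$.
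\begin{itemize}
\item The case $u=u'$, $v=v'$ contributes $O(4^{-r}/\pi(z))=O\big((2\cdot3^{-2/3})^m\big)$.

\item Suppose that exactly one of $u=u'$ and $v=v'$ holds. Independent uniform vectors satisfy $\alpha\wedge\beta=\alpha\wedge\beta'=z$ with probability $(1/8)^\omega(5/8)^{m-\omega}$. The contribution is
\begin{equation}
O\big(2^{-r}\,2^\omega(10/9)^{m-\omega}\big)=O\big((2^{-1/6}(10/9)^{2/3})^m\big).
\end{equation}

\item Suppose that $u\ne u'$ and $v\ne v'$. Take independent uniform $\alpha,\beta,\alpha',\beta'$, and condition on $\alpha\wedge\beta=\alpha'\wedge\beta'=z$. The coordinates remain independent. Where $z_i=0$, the pairs $(\alpha_i,\beta_i)$ and $(\alpha_i',\beta_i')$ are independent and uniform on $\{00,01,10\}$. There, the bits $\alpha_i\beta_i'$, $\alpha_i'\beta_i$ and their sum equal 1 with probabilities $1/9$, $1/9$ and $2/9$. By Fourier inversion on $\bbF_2^2$, the event $\ip\alpha{\beta'}=\ip{\alpha'}\beta=s$ has conditional probability $\frac14+O((7/9)^{m-\omega})$. The contribution is at most
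\begin{equation}
\frac{16\,\pi(z)^2}{\pi_s(z)^2}\Big(\frac14+O\big((7/9)^{m-\omega}\big)\Big)=1+O\big((7/9)^{2m/3}\big).
\end{equation}
\end{itemize}

The numbers $2\cdot3^{-2/3}$, $2^{-1/6}(10/9)^{2/3}$ and $(7/9)^{2/3}$ are all less than $0.97$. Combining the two moments,
\begin{equation}
\bbE\big(P_\Lambda(z)-\pi_s(z)\big)^2=O(0.97^m)\,\pi_s(z)^2 .
\end{equation}
The remaining $z$, of weight $0$ or more than $m/3$, have total mass $e^{-\Omega(m)}$ under $\pi_s$. So the distance $\sum_z(\pi_s(z)-P_\Lambda(z))^+$ has expectation $e^{-\Omega(m)}$. Summing over the eight values of the data proves the claim.

\subsection{The inner product}

Let $w_1,w_2\in\{\pm1\}^\ell$, and choose $k$ with $\ell<2^k\le2\ell$. Encoder 1 draws masks $\xi_1,\dots,\xi_\ell$ modulo $2^k$, uniformly subject to $\sum_i\xi_i=0$. Let
\begin{equation}
Z_i=\xi_i+1\{w_{1,i}=w_{2,i}\}\pmod{2^k}.
\end{equation}
The vector $Z$ is uniform among the vectors whose sum modulo $2^k$ is the number of agreements, $(\ell+\ip{w_1}{w_2})/2$. Its law thus depends only on $\ip{w_1}{w_2}$, and distinct inner products give disjoint supports.

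Each binary digit of $Z_i$ is one of two bits known to encoder 1, selected by $w_{2,i}$. Compute each of these $k\ell$ selections with error $1/(k\ell^2)$. By composition, the total error is $1/\ell$, and the total size is $k\ell\cdot O(\ln^2\ell)=O(\ell\ln^3\ell)$.

\section{Proof of Lemma~\ref{lem:converse}}\label{app:converse}

\emph{One wringing step:} We first show that, for any finite-valued pair $M=(M_1,M_2)$, there is a finite-valued $U$ such that every conditional law of $M$ given $U$ lies in $\calP_\eta$, and
\begin{equation}\label{eq:wring}
\eta\,I(M;U)\le I(M_1;M_2)-I(M_1;M_2|U).
\end{equation}
Let $\Psi(P)=H(P_1)+H(P_2)-(1+\eta)H(P)$. By continuity and Carath\'eodory's theorem, some finite-valued $U$ minimizes $\bbE\,\Psi(P_{M|U})$. Comparing it with a constant $U$ gives \eqref{eq:wring}.

Let $P$ be one of the conditional laws. By minimality, no further splitting of $P$ lowers the average of $\Psi$. That is, if $M\sim P$, then every finite-valued $J$ satisfies
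\begin{equation}
I(J;M_1)+I(J;M_2)\le(1+\eta)I(J;M).
\end{equation}
Given $Q\ll P$, let $J$ be a bit that equals 1 with small probability $t$, and let $M$ have law $Q$ given $J=1$. Divide by $t$ and let $t\to0$ to obtain \eqref{eq:ribbon}. For other $Q$, the right side of \eqref{eq:ribbon} is infinite. So $P\in\calP_\eta$.

\emph{Properties of $\calP_\eta$:} Product laws lie in $\calP_\eta$. If the law of $M$ lies in $\calP_\eta$, then so does the law of $(x_1(M_1),x_2(M_2))$, for any functions $x_1,x_2$. To see this, lift a law $Q$ on pairs $x$ to the law $P(m)Q(x(m))/P(x(m))$, and apply data processing to the marginals.

Next let $P\in\calP_\eta$, and let $f(X_1)$ and $g(X_2)$ have mean 0, variance 1 and correlation $\rho\ge0$. Take $Q=(1+t(f+g))P$. As $t\to0$, we have $D(Q\|P)=t^2(1+\rho)+o(t^2)$. By Cauchy--Schwarz,
\begin{equation}
D(Q_1\|P_1)=\frac{t^2}2\,\bbE\big(\bbE[f+g|X_1]\big)^2+o(t^2)\ge\frac{t^2}2(1+\rho)^2+o(t^2),
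\end{equation}
and likewise for $Q_2$. Thus \eqref{eq:ribbon} gives $\rho\le\eta$. Replacing $g$ by $-g$ covers negative correlations.

\emph{Wringing after each feedback symbol:} Let $S_0$ be constant. For $i\ge1$, apply the wringing step to each conditional law of $M$ given $(S_{i-1},F_i)$. Generate the resulting variable $U_i$ from $(M,S_{i-1},F_i)$ with fresh randomness, and put $S_i=(S_{i-1},F_i,U_i)$. These variables play no part in the operation of the code.

Given $S_{i-1}$, the input $X_{j,i}$ is a function of $M_j$, so the law of the two inputs lies in $\calP_\eta$. The Markov chain in the lemma holds because the channel is memoryless.

Let $\Phi_i=I(M_1;M_2|S_i)$. Conditioning on $F_i$ raises a mutual information by at most $\ln|\calF_i|$. So \eqref{eq:wring} gives
\begin{equation}
\eta\,I(M;U_i|S_{i-1},F_i)\le\Phi_{i-1}+\ln|\calF_i|-\Phi_i .
\end{equation}
Since $\Phi_0=0$ and $\Phi_n\ge0$,
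\begin{equation}\label{eq:budget}
\sum_{i=1}^n I(M;U_i|S_{i-1},F_i)\le n\delta/\eta .
\end{equation}
Finally,
\begin{align}
I(M;Y^n)&\le\sum_{i=1}^n\big[I(M;Y_i|Y^{i-1},U^{i-1})+I(M;U_i|Y^i,U^{i-1})\big]\\
&\le\sum_{i=1}^n\big[I(X_{1,i},X_{2,i};Y_i|S_{i-1})+I(M;U_i|S_{i-1},F_i)\big].
\end{align}
The second line uses three facts. The record $S_{i-1}$ is a function of $(Y^{i-1},U^{i-1})$, and $F_i$ is a function of $Y^i$. The output $Y_i$ depends on the past only through the current inputs. The variable $U_i$ is independent of $Y^i$ given $(M,S_{i-1},F_i)$. Together with \eqref{eq:budget}, this proves \eqref{eq:conv}.

\section{Proof of Lemma~\ref{lem:generic}}\label{app:generic}

Write $W_x=W(\cdot|x)$ for $x=(x_1,x_2)$. After discarding a null set, we may assume that all entries are positive, that the rows $W_x$ are distinct, and that no matrix $W(y|\cdot,\cdot)$ has a vanishing $2\times2$ minor.

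\emph{Part (a):} Independent inputs are independent given $Y=y$ only if $W(y|\cdot,\cdot)$ has rank one on their support. This gives the first assertion.

For the second, fix $\calS=\calS_1\times\calS_2$ with $|\calS_1|,|\calS_2|\ge2$. Consider the pairs $(W,P)$ in which $P$ is a product law with support $\calS$. Constancy of $d$ on $\calS$ is a system of $|\calS|-1$ smooth equations in $(W,P)$. We show that its Jacobian has full rank at every solution.

At a solution the common value of $d$ is positive, because the rows are distinct. So none of the vectors $v_x=\ln(W_x/q)$, $x\in\calS$, is constant. For distinct $x,x'\in\calS$ and a vector $e$ whose entries sum to zero, perturb $W_x$ by $e/P(x)$ and $W_{x'}$ by $-e/P(x')$. This leaves $q$ unchanged. To first order, it changes $d(x)$ by $\ip e{v_x}/P(x)$, changes $d(x')$ by $-\ip e{v_{x'}}/P(x')$, and fixes the other values of $d$.

Suppose that a nonzero vector $(\lambda_x)_{x\in\calS}$ is orthogonal to all these changes. Then the vectors $\lambda_xv_x/P(x)$ agree, modulo constants, with a single vector $v$. As some $\lambda_x$ is nonzero, $v$ is not constant, and so every $\lambda_x$ is nonzero. Hence every row $W_x$ with $x\in\calS$ belongs to the exponential family $q_t\propto qe^{tv}$.

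The derivative of $D(q_t\|q)$ is $t\var_{q_t}(v)$, so this divergence takes each value at most twice. But at least four distinct rows have the same divergence from $q$. This contradiction shows that the Jacobian has full rank.

The solutions therefore form a manifold of codimension $|\calS_1||\calS_2|-1$. This exceeds $|\calS_1|+|\calS_2|-2$, the number of parameters of $P$. So the manifold has smaller dimension than the space of channels, and its projection to that space is a null set. There are finitely many choices of $\calS$.

\emph{Part (b):} The capacity of a point-to-point channel is a convex function of its transition matrix, so it is differentiable almost everywhere. At a point of differentiability, all capacity-achieving inputs $P_1$ give the same gradient of the mutual information with respect to the matrix. The block of this gradient for the letter $x_1$ is $P_1(x_1)\ln(W(\cdot|x_1,b)/q)$, modulo constants, where $q$ is the unique optimal output law. This determines $P_1(x_1)$ unless $W(\cdot|x_1,b)=q$. In that case $P_1(x_1)=0$, because the capacity is positive. So $P_1^*$ is unique.

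Now fix $W(\cdot|\cdot,b)$. The quantity $\bbE_{P_1^*}D(W(\cdot|X_1,b')\|q)$ is a nonconstant analytic function of $W(\cdot|\cdot,b')$, so each of its level sets is null. Fubini's theorem completes the proof.

\end{document}
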